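\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Minimal Togliatti systems and rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a primitive $d$-th root of unity. Mezzetti and Mir\'o-Roig proved that the ternary forms of degree $d$ invariant under $\diag(1,e^a,e^b)$, where $0<a<b<d$ and $\gcd(a,b,d)=1$, generate a monomial Togliatti system, and that it is minimal for $a=1$. Their proof of minimality rests on a theorem of Loehr, Warrington and Wilf about circulant determinants. We give a short self-contained proof. It uses an exchange of two intervals and the fact that an increasing bijection of $\ZZ$ is a translation. A small addition gives minimality for all $a,b$, a theorem of De Poi, Mezzetti, Micha\l ek, Mir\'o-Roig and Nevo.
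\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cubic $x^3+y^3+z^3-3xyz$ is divisible by $x+y+z$. For this reason the ideal $(x^3,y^3,z^3,xyz)$, apolar to Togliatti's surface in $\PP^5$, fails the Weak Lefschetz Property. It is the first example of a Togliatti system, a notion introduced in \cite{MMO} to relate such failures to Laplace equations.

In \cite{MM}, Mezzetti and Mir\'o-Roig extended the example to every degree $d\ge3$. They showed that the invariants of degree $d$ of $M_{a,b}=\diag(1,e^a,e^b)$ generate a Togliatti system \cite[Theorem 3.4]{MM}, and that this system is minimal for the matrices $M_a=\diag(1,e,e^a)$ \cite[Theorem 4.5]{MM}. Minimality is the difficult part. They reduced it to the statement that every invariant monomial of degree $d$ occurs in a certain circulant determinant, and quoted this statement from Loehr, Warrington and Wilf \cite{LWW}. Minimality for all $M_{a,b}$ was conjectured in \cite{MM} and proved in \cite{DMMMN}.

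Two things are shown in \cite{LWW}: some permutation contributes to the given monomial, and all those which contribute have the same sign. For the first, cycles are built from lattice paths close to a line, and are shown by estimates to be simple and disjoint \cite[\S4]{LWW}. For the second, each cycle is shown to satisfy a coprimality condition, and then any two cycles are compared \cite[\S3]{LWW}. For general $M_{a,b}$, the comparison in \cite[\S2.2]{DMMMN} takes two reductions and an induction with several cases. Codenotti and Resta \cite{CR} had treated the sign for $d$ prime. Sign rules of this kind are also known for dimers, where they come from the topology of disjoint loops on a torus \cite[\S4.2]{K}.

In this article we keep the reduction of \cite{MM} and the division into two steps of \cite{LWW}, and we replace the proof of each step.
\begin{itemize}
\item \emph{Existence.} A contributing permutation is given by one explicit formula, which lifts the exchange of two adjacent intervals.
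\item \emph{Sign.} After a change of notation, the weights $(0,1,a)$ become $(0,a-1,a)$. Points which advance by $a-1$ or by $a$ cannot overtake one another. So a contributing permutation just rotates the points it moves, and the monomial determines by how many places.
\end{itemize}
No cycles have to be constructed or compared, and no topology is needed. To our knowledge these two arguments have not been applied to the problem before. We use no result of the papers above.

The paper is arranged as follows. Section \ref{prelim} contains the definitions. In Section \ref{Galois} we prove that the invariant ideals are GT-systems (Theorem \ref{upper}), and in Section \ref{minimality} that they are minimal for $M_a$ (Theorem \ref{minimal}). This completes the proof of the main theorem of \cite{MM}. Section \ref{general} extends the argument to all $M_{a,b}$.

\section{Preliminaries}\label{prelim}

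Let $K$ be an algebraically closed field of characteristic zero and $R=K[x,y,z]$. Fix $d\ge3$ and a primitive $d$-th root of unity $e\in K$.

\begin{defn}[\cite{MMO}, \cite{MM}]
An artinian ideal $I\subset R$ generated by at most $d+1$ forms of degree $d$ is a \emph{Togliatti system} if, for a general linear form $L$, the map $\times L:(R/I)_{d-1}\to(R/I)_d$ does not have maximal rank. It is a \emph{GT-system} if, moreover, the morphism $\varphi_I$ defined on $\PP^2$ by $I_d$ is a Galois covering of its image with group $\ZZ/d\ZZ$. A monomial Togliatti system is \emph{minimal} if no proper subset of its monomial generators generates a Togliatti system.
\end{defn}

The bound on the number of generators gives $\dim(R/I)_{d-1}\le\dim(R/I)_d$. Hence $\times L$ fails to have maximal rank exactly when \emph{$L$ divides a non-zero element of $I_d$}.

From now on $a,b$ are positive integers such that
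\begin{equation}\label{hyp}
0,a,b\ \text{ are distinct modulo } d,\qquad \gcd(a,b,d)=1.
\end{equation}
The matrix $M_{a,b}=\diag(1,e^a,e^b)$ generates a group $G\cong\ZZ/d\ZZ$ which acts faithfully on $\PP^2$. Let $I_{a,b}$ be the ideal generated by the $G$-invariant forms of degree $d$. The action is diagonal, so a form is invariant if and only if all its monomials are. Thus $I_{a,b}$ is generated by the monomials
\begin{equation}\label{inv}
x^{d-m-n}y^mz^n\quad\text{with}\quad am+bn\equiv0\pmod d .
\end{equation}
These include $x^d,y^d,z^d$, so $I_{a,b}$ is artinian.

\begin{rem}
Every three-dimensional representation of $\ZZ/d\ZZ$ is diagonalizable, and the scalar $e$ acts trivially on $R_d$, so taking the first weight to be $0$ loses nothing. The weights do have to be distinct. The wording of \cite[Theorem 3.4]{MM} allows $a=b$, but the ideal is then $(x^d)+(y,z)^d$, which has $d+2$ minimal generators and is not a Togliatti system; compare \cite[Lemma 5.2]{MM}.
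\end{rem}

\begin{lem}\label{param}
If $am+bn\equiv0\pmod d$, there is an integer $t$ such that $tb\equiv m$ and $ta\equiv-n\pmod d$.
\end{lem}

\begin{proof}
Choose $\lambda,\mu$ with $\lambda a+\mu b\equiv1$ and put $t=\mu m-\lambda n$. Then $tb\equiv\mu bm+\lambda am\equiv m$ and $ta\equiv-\mu bn-\lambda an\equiv-n$.
\end{proof}

\section{Galois covers}\label{Galois}

\begin{thm}\label{upper}
The ideal $I=I_{a,b}$ is a monomial GT-system.
\end{thm}

\begin{proof}
\emph{Number of generators.} By Lemma \ref{param}, the exponent vector of a monomial \eqref{inv} is congruent modulo $d$ to $t(a-b,b,-a)$ for some $t$. If the monomial is not one of $x^d,y^d,z^d$, its exponents are less than $d$, so it is determined by the class of $t$, and $t\not\equiv0$. The two classes $t\equiv\pm1$ cannot both occur: since $a-b,b,-a\not\equiv0$, the two monomials would have product $x^dy^dz^d$, whose degree is not $2d$. So $I$ has at most $3+(d-2)=d+1$ generators.

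\emph{Failure of maximal rank.} As observed in \cite{MM}, every linear form $L\neq0$ divides the non-zero invariant $\prod_{g\in G}gL\in I_d$.

\emph{The covering.} Consider the chart $x\ne0$. Write an invariant monomial in $y/x,z/x$ of degree greater than $d$ as a product of these two variables. Two of its initial subproducts of lengths $0,\dots,d$ have the same weight modulo $d$, so it has a non-constant invariant factor of degree at most $d$. Hence $K[y/x,z/x]^G$ is generated by the fractions $F/x^d$ with $F\in I_d$; that is, it is the coordinate ring of the corresponding chart of $\varphi_I(\PP^2)$. The same holds for $y\neq0$ and $z\neq0$. So $\varphi_I$ is the quotient map $\PP^2\to\PP^2/G$.
\end{proof}

\section{Minimality of GT-systems}\label{minimality}

Let $T$ be the $d\times d$ matrix of the cyclic shift, whose eigenvalues are $1,e,\dots,e^{d-1}$. Following \cite{MM} and \cite{LWW}, consider
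\[
P=\prod_{j=0}^{d-1}(x+e^{aj}y+e^{bj}z)=\det(x\,\mathrm{Id}+yT^a+zT^b).
\]

\begin{defn}
A permutation $\sigma$ of $\ZZ/d\ZZ$ has \emph{type $(m,n)$} if it adds $a$ to $m$ elements, adds $b$ to $n$ elements, and fixes the others.
\end{defn}

Expanding the determinant, we see that the coefficient of $x^{d-m-n}y^mz^n$ in $P$ is
\begin{equation}\label{coef}
\sum_{\sigma\text{ of type }(m,n)}\sgn\sigma .
\end{equation}

\begin{lem}\label{exist}
For every monomial \eqref{inv} there is a permutation of type $(m,n)$.
\end{lem}

\begin{proof}
Take $t$ as in Lemma \ref{param}. For $i\in\ZZ/d\ZZ$, let $h(i)\in\{0,\dots,d-1\}$ be the residue of $ti$, and put
\[
\sigma(i)=\begin{cases}
i+b&\text{if } h(i)\in[0,n),\\
i+a&\text{if } h(i)\in[n,n+m),\\
i&\text{if } h(i)\in[n+m,d).
\end{cases}
\]
In the three cases $h(\sigma(i))$ equals $h(i)+m$, $h(i)-n$ and $h(i)$, and so lies in $[m,m+n)$, $[0,m)$ and $[m+n,d)$ respectively. These intervals are disjoint, and $\sigma$ is a translation in each case. Hence $\sigma$ is injective.

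The map $h$ takes as values the multiples of $q=\gcd(t,d)$ in $[0,d)$, each $q$ times. Moreover $q$ divides $m$ and $n$, by the choice of $t$. So the first case occurs $n$ times and the second $m$ times.
\end{proof}

\begin{prop}\label{criterion}
If permutations of the same type have the same sign, then $I_{a,b}$ is minimal.
\end{prop}

\begin{proof}
By \eqref{coef} and Lemma \ref{exist}, every monomial \eqref{inv} occurs in $P$. Suppose that some of these monomials generate a Togliatti system $J$. Then a linear form $L$ with three non-zero coefficients divides a non-zero $F\in J_d$. Rescaling the variables preserves $J$, so we may take $L=x+y+z$. Being invariant, $F$ is divisible by all the forms $x+e^{aj}y+e^{bj}z$, $0\le j<d$, and these are pairwise non-proportional because $\gcd(a,b,d)=1$. So $F$ is a scalar multiple of $P$. The monomial ideal $J$ therefore contains every monomial of $P$, and $J=I_{a,b}$.
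\end{proof}

To find the signs we use an elementary fact, familiar from the theory of rotation numbers (see for instance \cite{G}). For $S\subset\ZZ$, we write $\overline S$ for its image in $\ZZ/d\ZZ$.

\begin{lem}\label{rotation}
Let $S\subset\ZZ$ be a union of $r\ge1$ residue classes modulo $d$, and let $f:S\to S$ be an increasing bijection with $f(s+d)=f(s)+d$. Then $f$ induces on $\overline S$ the $k$-th power of an $r$-cycle, where
\[
kd=\sum_{s\in\overline S}\bigl(f(s)-s\bigr).
\]
\end{lem}

\begin{proof}
List $S$ as $\cdots<s_0<s_1<\cdots$, so that $s_{i+r}=s_i+d$. An increasing bijection of $\ZZ$ is a translation, so $f(s_i)=s_{i+k}$ for a fixed $k$. The map $s_i\mapsto s_{i+1}$ induces an $r$-cycle on $\overline S$, and it adds $d$ to any sum of $r$ consecutive terms. Hence $f$ adds $kd$ to such a sum.
\end{proof}

Let $\sigma$ have type $(m,n)\neq(0,0)$; only the identity has type $(0,0)$. Define its \emph{lift} $f:\ZZ\to\ZZ$ by $f(i)=i$, $i+a$ or $i+b$, according to what $\sigma$ does to the class of $i$. Then $f(i+d)=f(i)+d$, and $f$ is a bijection, since it translates each residue class onto its image under $\sigma$. So $f$ permutes the set $S=\{i\in\ZZ: f(i)\ne i\}$, and
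\begin{equation}\label{total}
|\overline S|=m+n,\qquad\sum_{s\in\overline S}\bigl(f(s)-s\bigr)=am+bn .
\end{equation}

\begin{thm}\label{minimal}
For $2\le\alpha\le d-1$, the forms of degree $d$ invariant under $M_\alpha=\diag(1,e,e^\alpha)$ generate a minimal Togliatti system.
\end{thm}

\begin{proof}
The matrices $M_\alpha$ and $e^\alpha M_\alpha^{-1}=\diag(e^\alpha,e^{\alpha-1},1)$ have the same invariants of degree $d$. After exchanging $x$ and $z$, our ideal is therefore $I_{a,b}$ with $a=\alpha-1$ and $b=a+1$.

Let $\sigma$, $f$ and $S$ be as above. For $i<j$ in $S$ we have
\[
f(i)\le i+a+1\le j+a\le f(j),
\]
so the bijection $f:S\to S$ is increasing. By Lemma \ref{rotation} and \eqref{total}, $\sigma$ is the $k$-th power of an $(m+n)$-cycle, with $k=(am+bn)/d$. Its sign depends only on $(m,n)$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{ex}
Take $d=8$, $(a,b)=(2,3)$ and the monomial $x^2y^2z^4$. Lemma \ref{exist}, with $t=6$, gives $\sigma=(0\;3\;6)(2\;4\;7)$. Here $k=2$, and $\sigma$ is indeed the square of $(0\;2\;3\;4\;6\;7)$.
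\end{ex}

\section{Minimality of GT-systems: The general case}\label{general}

For arbitrary weights, the same argument applies to a power of $\sigma$. We obtain the following theorem of \cite{DMMMN}, which is Conjecture 4.6 of \cite{MM}.

\begin{thm}
For all $a,b$ satisfying \eqref{hyp}, the Togliatti system $I_{a,b}$ is minimal.
\end{thm}

\begin{proof}
Let $c=\gcd(b-a,d)$. Every unit modulo $d/c$ lifts to a unit modulo $d$, so there is $u>0$ prime to $d$ with $u(b-a)\equiv c\pmod d$. Replacing $M_{a,b}$ by its $u$-th power, we may assume that $b=a+c$. Then $\gcd(a,c)=1$ by \eqref{hyp}.

Let $\sigma$ have type $(m,n)\ne(0,0)$, let $f$ and $S$ be as in Section \ref{minimality}, and put $S_0=S\cap c\ZZ$. On $S$, the map $f$ adds $a$ modulo $c$. If $i<j$ in $S$ are congruent modulo $c$, then so are $f(i)$ and $f(j)$, and
\[
f(i)\le i+a+c\le j+a\le f(j).
\]
Hence $f^c$ is an increasing bijection of $S_0$.

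Since $c$ divides $d$ and $a$ is a unit modulo $c$, each element of $\overline S$ is uniquely of the form $\sigma^\ell(s)$ with $s\in\overline{S_0}$ and $0\le\ell<c$. So \eqref{total} gives
\[
r:=|\overline{S_0}|=\frac{m+n}{c},\qquad\sum_{s\in\overline{S_0}}\bigl(f^c(s)-s\bigr)=am+bn .
\]
By Lemma \ref{rotation}, $\sigma^c$ has $\gcd(k,r)$ orbits on $\overline{S_0}$, where $k=(am+bn)/d$. Every orbit of $\sigma$ on $\overline S$ meets $\overline{S_0}$ in exactly one of them. Therefore
\[
\sgn\sigma=(-1)^{m+n-\gcd(k,r)} .
\]
This depends only on $(m,n)$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{thebibliography}{DMMMN}

\bibitem[CR]{CR} B. Codenotti and G. Resta, \emph{Computation of sparse circulant permanents via determinants}, Linear Algebra Appl. 355 (2002), 15--34.

\bibitem[DMMMN]{DMMMN} P. De Poi, E. Mezzetti, M. Micha\l ek, R. M. Mir\'o-Roig and E. Nevo, \emph{Circulant matrices and Galois-Togliatti systems}, arXiv:1808.08387.

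\bibitem[G]{G} L. R. Goldberg, \emph{Fixed points of polynomial maps. I. Rotation subsets of the circles}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 679--685.

\bibitem[K]{K} R. Kenyon, \emph{Lectures on dimers}, arXiv:0910.3129.

\bibitem[LWW]{LWW} N. A. Loehr, G. S. Warrington and H. S. Wilf, \emph{The combinatorics of a three-line circulant determinant}, arXiv:math/0312350.

\bibitem[MM]{MM} E. Mezzetti and R. M. Mir\'o-Roig, \emph{Togliatti systems and Galois coverings}, arXiv:1611.05620.

\bibitem[MMO]{MMO} E. Mezzetti, R. M. Mir\'o-Roig and G. Ottaviani, \emph{Laplace equations and the Weak Lefschetz Property}, Canad. J. Math. 65 (2013), 634--654.

\end{thebibliography}

\end{document}
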